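\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,url,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nd}{\dim_{\textup{nuc}}}
\newcommand{\ndp}{\dim_{\textup{nuc}}^{+1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Nuclear dimension of nilpotent group C*-algebras]{Finitely generated nilpotent group C*-algebras have finite nuclear dimension for elementary reasons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eckhardt and McKenney's theorem that the C*-algebra of a finitely generated nilpotent group has finite nuclear dimension. It consists of two explicit approximation arguments and Kronecker's theorem, and it needs no classification theory, no $\mathcal{Z}$-stability and no reduction to torsion free groups. It applies to all projective representations and, for groups of Hirsch number $h\geq1$, lowers their bound from $10^{h-1}h!$ to $2\cdot4^{h-1}-1$.
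\end{abstract}

\section{Introduction}

The nuclear dimension of Winter and Zacharias \cite{WZ} extends covering dimension to C*-algebras, and its finiteness is the regularity hypothesis in Elliott's classification program. Eckhardt and McKenney opened the representation theory of nilpotent groups to that program by proving in \cite[Theorem 4.4]{EM} that
\begin{equation}\label{eq:EM}
\nd(C^*(G))\leq 10^{h(G)-1}\,h(G)!
\end{equation}
for every finitely generated nilpotent group $G$. Here $h(G)$ is the Hirsch number.

Their proof rests on the character theory of nilpotent groups, the quasidiagonality of their representations, Phillips' structure theorem for noncommutative tori \cite{Phillips}, Matui and Sato's theorem on strongly outer actions \cite{MS}, and the known cases of the Toms--Winter conjecture. Torsion requires a long separate argument. Eckhardt, Gillaspy and McKenney \cite{EGM} later bounded the decomposition rank by $2\cdot h(G)!-1$, even for virtually nilpotent groups, and B\'edos, Enstad and van Velthoven \cite{BEV} deduced finiteness for twisted C*-algebras of finitely generated nilpotent groups. Eckhardt and Wu \cite{EW}, using the long thin covers of Hirshberg and Wu \cite{HW}, proved finite nuclear dimension for all virtually polycyclic groups. These later proofs also depend on $\mathcal{Z}$-stability and the regularity theory of simple C*-algebras.

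We show that \eqref{eq:EM} needs none of this. Our main result (Theorem \ref{thm:main}) is that a C*-algebra generated by a projective representation of an infinite, finitely generated nilpotent group $G$ has nuclear dimension at most $2\cdot 4^{h(G)-1}-1$. The only results about nuclear dimension that we quote are that it does not increase under quotients or matrix amplification, and that order zero maps from finite dimensional algebras lift.

The argument is an induction on $h(G)$. Given a projective representation $u$, take one central element $z\in G$ of infinite order. Then
\[
u_gu_zu_g^*=\chi(g)u_z
\]
for a homomorphism $\chi:G\to\T$. If $\chi(G)$ is finite, then a power of $u_z$ is central. The algebra fibers over the circle, and the fibers come from a quotient of $G$ with smaller Hirsch number. If $\chi(G)$ is infinite, then it maps onto $\Z$, which gives a decomposition $G=N\rtimes\Z$. By Kronecker's theorem, suitable powers of $u_z$ almost commute with $u(N)$ and are almost multiplied by any prescribed phase under the action of $\Z$. Bump functions of these powers form Rokhlin towers. The first alternative multiplies $\nd+1$ by at most $2$, and the second by at most $4$.

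Most of the ingredients have been used before. Induction on the Hirsch number by means of fields and $\Z$-crossed products is the plan of \cite{EM}, and Enstad and Vilalta \cite{EV} carry out such an induction for twisted group algebras in their study of $\mathcal{Z}$-stability. Lemma \ref{lem:field} is the circle case of an estimate of Carri\'on \cite[Lemma 3.1]{Carrion}. Lemma \ref{lem:crossed} is an instance of the Rokhlin dimension method of Hirshberg, Winter and Zacharias \cite[Theorem 4.1]{HWZ} (see also \cite{SWZ}), and its hypothesis is a discrete form of Kishimoto's Rohlin property for flows \cite{Kishimoto}. We prove both lemmas in full. Obtaining approximately central eigenvectors by simultaneous approximation is a familiar device for noncommutative tori; see \cite{Boca,Phillips,GHS}.

The closest precedent for our second alternative is \cite[Lemma 4.3]{EM}. There $N$ is chosen in advance, and Rokhlin towers are built from an element of $Z(N)\setminus Z(G)$. Such an element need not exist, and strong outerness is used when it does not. Our contribution is to let the representation choose $N$, through $\chi$, and to ask only for approximate centrality. Towers are then available whenever they are needed, and simplicity, traces and torsion never have to be considered.

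\section{Preliminaries}

\subsection{Facts about Nilpotent Groups}

\subsubsection{Group Theoretic Facts}\label{sec:groups}
Let $G$ be a finitely generated nilpotent group. Its subgroups and quotients are again finitely generated and nilpotent. It has a subnormal series with cyclic factors, and the number of infinite factors is the \textbf{Hirsch number} $h(G)$. Thus $h(G)=0$ exactly when $G$ is finite, and $h(G)=h(N)+h(G/N)$ for every normal subgroup $N$. See \cite[Chapter 1]{Segal}.

If $G$ is infinite, then its center $Z(G)$ contains an element of infinite order. Otherwise $Z(G)$ is finite, say of order $m$. If $y$ is central modulo $Z(G)$, then $[y^m,g]=[y,g]^m=e$ for all $g$, so $y^m\in Z(G)$. Hence $G/Z(G)$ also has finite center, and induction on the nilpotency class shows that $G$ is finite.

\subsubsection{Representation Theoretic Facts}\label{sec:reps}
\begin{definition}
A \textbf{projective representation} of a group $G$ in a nonzero unital C*-algebra $A$ is a family of unitaries $(u_g)_{g\in G}$ in $A$ with $u_gu_{g'}\in\T u_{gg'}$ for all $g,g'\in G$. It \textbf{generates} $A$ if $A=C^*(u_g:g\in G)$.
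\end{definition}

In that case the $u_g$ span a dense $*$-subalgebra, and $g\mapsto\Ad u_g$ is an action of $G$ on $A$. If $u_k$ is a scalar for every $k$ in a normal subgroup $K$, then a choice of coset representatives gives a projective representation of $G/K$ that still generates $A$.

\subsection{C*-facts}
We abbreviate ``completely positive and contractive'' to c.p.c. A c.p.c.\ map has \textbf{order zero} if it sends orthogonal positive elements to orthogonal elements. The following is a rewording of \cite[Definition 2.1]{WZ}, with the usual notation $\ndp=\nd+1$.

\begin{definition}
A map $A\to D$ between C*-algebras is \textbf{monochrome} if it factors as $A\xrightarrow{\psi}F\xrightarrow{\varphi}D$, where $F$ is a finite dimensional C*-algebra, $\psi$ is c.p.c., and $\varphi$ is c.p.c.\ of order zero. For $d\geq1$, we have $\ndp(A)\leq d$ if the identity map of $A$ is a point-norm limit of sums of $d$ monochrome maps $A\to A$.
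\end{definition}

Clearly a monochrome map stays monochrome when it is preceded by a c.p.c.\ map or followed by a c.p.c.\ order zero map. We use two standard facts.
\begin{enumerate}
\item[(F1)] A c.p.c.\ order zero map from a finite dimensional C*-algebra into a quotient $D/J$ lifts to a c.p.c.\ order zero map into $D$ \cite[Proposition 1.2.4]{Winter}. Hence monochrome maps into $D/J$ lift to monochrome maps into $D$.
\item[(F2)] $\nd(A/J)\leq\nd(A)$ and $\nd(M_n(A))=\nd(A)$ \cite[Proposition 2.3 and Corollary 2.8]{WZ}.
\end{enumerate}

\section{Stability under fields over the circle and crossed products}

Both lemmas of this section use the same partition of unity on the circle. For $n\geq2$ and $j\in\Z$ define $f_j:\T\to[0,1]$ by
\[
f_0(e^{\pi is/n})=\max\{0,1-|s|\}\quad(|s|\leq n),\qquad f_j(\zeta)=f_0(e^{\pi ij/n}\zeta).
\]
The function $f_j$ depends only on $j$ modulo $2n$ and is supported on an arc of length $2\pi/n$. Moreover
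\begin{equation}\label{eq:tents}
\sum_{j=0}^{2n-1}f_j=1,\qquad f_jf_{j+2k}=0\ \text{ if }n\nmid k,\qquad f_j(e^{2\pi i/n}\zeta)=f_{j+2}(\zeta).
\end{equation}

\begin{lemma}\label{lem:field}
Let $v$ be a central unitary in a unital C*-algebra $A$, and put $A_t=A/\overline{(v-t)A}$ for $t\in\T$. If $\ndp(A_t)\leq d$ for all $t$, then $\ndp(A)\leq 2d$.
\end{lemma}

\begin{proof}
Fix a finite set $\mf\subseteq A$ and $\eps>0$. Let $t\in\T$. Approximate the identity of $A_t$ by a sum of $d$ monochrome maps, precede them by the quotient map, and lift them using (F1). This gives monochrome maps $\theta_{t,1},\dots,\theta_{t,d}:A\to A$ such that, for $a\in\mf$, the image of
\[
R_t(a)=a-\sum_{c=1}^d\theta_{t,c}(a)
\]
in $A_t$ has norm less than $\eps$. So $R_t(a)=(v-t)y+y'$ for some $y,y'\in A$ with $\|y'\|<\eps$. It follows that there is an open arc $I_t\ni t$ such that $\|f(v)R_t(a)\|<\eps$ whenever $a\in\mf$ and $f:\T\to[0,1]$ is continuous and supported in $I_t$.

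By the Lebesgue number lemma we may choose $n$ so that each of $f_0,\dots,f_{2n-1}$ is supported in one of these arcs, say $f_j$ in $I_{t_j}$. For $p\in\{0,1\}$ and $1\leq c\leq d$ put
\[
\Theta_{p,c}(a)=\sum_{\substack{0\leq j<2n\\ j\equiv p\ (\mathrm{mod}\ 2)}}f_j(v)\,\theta_{t_j,c}(a).
\]
The $f_j(v)$ in this sum are pairwise orthogonal central positive contractions. Hence $\Theta_{p,c}$ is monochrome, factoring through the direct sum of the finite dimensional algebras used by the $\theta_{t_j,c}$. For $a\in\mf$,
\[
\Big\|a-\sum_{p,c}\Theta_{p,c}(a)\Big\|=\Big\|\sum_{j=0}^{2n-1}f_j(v)R_{t_j}(a)\Big\|<2\eps,
\]
because the terms of a given parity lie in pairwise orthogonal ideals.
\end{proof}

\begin{lemma}\label{lem:crossed}
Let $\alpha$ be an automorphism of a unital C*-algebra $B$ with $\ndp(B)\leq d$. Suppose that for every $\lambda\in\T$ there is a sequence of unitaries $w_\nu\in B$ such that
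\[
\|\alpha(w_\nu)-\lambda w_\nu\|\to0\quad\text{and}\quad\|w_\nu b-bw_\nu\|\to0\ \text{ for all }b\in B.
\]
Then $\ndp(B\rtimes_\alpha\Z)\leq4d$.
\end{lemma}

\begin{proof}
Let $C=B\rtimes_\alpha\Z$, let $U\in C$ be the unitary implementing $\alpha$, and let $E:C\to B$ be the canonical conditional expectation. We regard $C$ as the constant sequences in $C_\infty=\ell^\infty(C)/c_0(C)$.

Fix $n\geq2$. The hypothesis with $\lambda=e^{2\pi i/n}$ gives a unitary $w\in C_\infty$ that commutes with $B$ and satisfies $UwU^*=\lambda w$. The positive contractions $e_j=f_j(w)$ commute with $B$, and by \eqref{eq:tents}
\begin{equation}\label{eq:towers}
\sum_{j=0}^{2n-1}e_j=1,\qquad e_je_{j+2k}=0\ \text{ if }n\nmid k,\qquad U^ke_jU^{-k}=e_{j+2k}.
\end{equation}
Define $\omega_0,\omega_1:\R\to[0,1]$ by
\[
\omega_0(s)=\sin(\pi s/n)\ \text{ on }[0,n),\qquad \omega_1(s)=\cos(\pi s/n)\ \text{ on }[-n/2,n/2),
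\]
and by zero elsewhere. Both functions are $\pi/n$-Lipschitz. Let $J_0$ and $J_1$ be the sets of integers in these two intervals. Each consists of $n$ consecutive integers, and we use it to index the rows and columns of $M_n(B)$. For $p,r\in\{0,1\}$ define
\begin{align*}
\Psi_r&:C\to M_n(B),& \Psi_r(a)&=\big[\omega_r(k)\,\omega_r(l)\,E(U^{-k}aU^{l})\big]_{k,l\in J_r},\\
\Phi_{p,r}&:M_n(B)\to C_\infty,& \Phi_{p,r}(y)&=\sum_{k,l\in J_r}U^ke_p\,y_{kl}\,U^{-l}.
\end{align*}
The map $\Psi_r$ is completely positive and $\Psi_r(1)=\operatorname{diag}(\omega_r(k)^2)\leq1$, so it is c.p.c. Also $\Phi_{p,r}(y)=VyV^*$, where $V$ is the row $(U^ke_p^{1/2})_{k\in J_r}$. By \eqref{eq:towers} we have $V^*V=\operatorname{diag}(e_p,\dots,e_p)$, which is a contraction commuting with $M_n(B)$. Thus $\Phi_{p,r}$ is c.p.c., and it has order zero because $\Phi_{p,r}(y)\Phi_{p,r}(y')=V(V^*V)yy'V^*$.

Let $a=bU^m$ with $b\in B$ and $m\in\Z$. Then $E(U^{-k}aU^l)$ equals $U^{-k}aU^l$ if $l=k-m$, and is zero otherwise. Since $\omega_r$ vanishes on $\Z\setminus J_r$, we get
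\[
\Phi_{p,r}\Psi_r(a)=\sum_{k\in J_r}\omega_r(k)\,\omega_r(k-m)\,e_{p+2k}\,a.
\]
The $e_{p+2k}$ in this sum are pairwise orthogonal, so replacing $\omega_r(k-m)$ by $\omega_r(k)$ changes it by at most $\pi|m|\|a\|/n$ in norm. Each $J_r$ is a complete set of residues modulo $n$, so
\[
\sum_{p,r}\sum_{k\in J_r}\omega_r(k)^2e_{p+2k}=\sum_{p}\sum_{k=0}^{n-1}\Big(\sin^2\frac{\pi k}{n}+\cos^2\frac{\pi k}{n}\Big)e_{p+2k}=1.
\]
Therefore
\begin{equation}\label{eq:error}
\Big\|a-\sum_{p,r}\Phi_{p,r}\Psi_r(a)\Big\|\leq\frac{4\pi|m|\,\|a\|}{n}.
\end{equation}
The elements $bU^m$ span a dense subspace and the four maps $\Phi_{p,r}\Psi_r$ are contractive. So the left side of \eqref{eq:error} tends to $0$ as $n\to\infty$ for every $a\in C$.

Now let $\mf\subseteq C$ be finite and $\eps>0$. Choose $n$ so that the left side of \eqref{eq:error} is less than $\eps$ on $\mf$. By (F2) there are monochrome maps $\theta_1,\dots,\theta_d:M_n(B)\to M_n(B)$ whose sum is within $\eps$ of the identity on $\Psi_0(\mf)\cup\Psi_1(\mf)$. The $4d$ maps $\Phi_{p,r}\theta_c\Psi_r:C\to C_\infty$ are monochrome, and their sum moves each $a\in\mf$ by less than $5\eps$. Lift them to $\ell^\infty(C)$ by (F1) and evaluate at a sufficiently late coordinate. This gives $4d$ monochrome maps $C\to C$ with the same property.
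\end{proof}

\section{Main Result}

The unitaries required by Lemma \ref{lem:crossed} come from the following form of Kronecker's theorem.

\begin{lemma}\label{lem:kronecker}
Let $G$ be a finitely generated group and $\chi:G\to\T$ a homomorphism with infinite range. There is a surjective homomorphism $\rho:G\to\Z$, vanishing on $\ker\chi$, with the following property. For every $\lambda\in\T$ there is a sequence of integers $m_\nu$ such that
\[
\chi(g)^{m_\nu}\to\lambda^{\rho(g)}\quad\text{for all }g\in G.
\]
\end{lemma}

\begin{proof}
The group $Q=\chi(G)$ is infinite, finitely generated and abelian, so there is a surjective homomorphism $\rho_0:Q\to\Z$. Put $\rho=\rho_0\circ\chi$. Give $Q$ the discrete topology. The characters $q\mapsto q^m$, for $m\in\Z$, form a subgroup of the compact metrizable group $\widehat Q$. This subgroup separates the points of $Q$, so it is dense by Pontryagin duality. In particular some sequence in it converges to the character $q\mapsto\lambda^{\rho_0(q)}$.
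\end{proof}

\begin{theorem}\label{thm:main}
Put $d_0=1$ and $d_h=2\cdot4^{h-1}$ for $h\geq1$. If a C*-algebra $A$ is generated by a projective representation of a finitely generated nilpotent group $G$, then
\[
\nd(A)\leq d_{h(G)}-1.
\]
In particular, $\nd(C^*(G))\leq10^{h(G)-1}\,h(G)!$.
\end{theorem}

\begin{proof}
Call the representation $u$ and induct on $h=h(G)$. If $h=0$, then $G$ is finite, so $A$ is finite dimensional and $\nd(A)=0$.

Let $h\geq1$, and choose $z\in Z(G)$ of infinite order (Section \ref{sec:groups}). Since $z$ is central, there are scalars $\chi(g)\in\T$ with
\begin{equation}\label{eq:chi}
u_gu_zu_g^*=\chi(g)u_z\quad\text{for all }g\in G.
\end{equation}
Since $g\mapsto\Ad u_g$ is an action, $\chi$ is a homomorphism. Note that $\chi(z)=1$.

\medskip
\noindent\textbf{Case 1:} $\chi(G)$ is finite.

Let $m=|\chi(G)|$. By \eqref{eq:chi}, the unitary $v=u_z^m$ is central in $A$. In each nonzero fiber $A_t=A/\overline{(v-t)A}$ the image of $v$ is a scalar, and hence so is the image of $u_k$ for every $k\in\langle z^m\rangle$. By Section \ref{sec:reps}, $A_t$ is generated by a projective representation of $G/\langle z^m\rangle$, which has Hirsch number $h-1$. The induction hypothesis and Lemma \ref{lem:field} give $\ndp(A)\leq2d_{h-1}\leq d_h$.

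\medskip
\noindent\textbf{Case 2:} $\chi(G)$ is infinite.

Take $\rho$ from Lemma \ref{lem:kronecker}, put $N=\ker\rho$, and choose $x\in G$ with $\rho(x)=1$. Then $z\in N$, so $h(N)=h-1\geq1$. Let $B=C^*(u_g:g\in N)$. By the induction hypothesis, $\ndp(B)\leq d_{h-1}$. Since $N$ is normal, $\Ad u_x$ restricts to an automorphism $\alpha$ of $B$. Since $B$ and $u_x$ generate $A$, the algebra $A$ is a quotient of $B\rtimes_\alpha\Z$.

Given $\lambda\in\T$, take $m_\nu$ from Lemma \ref{lem:kronecker} and put $w_\nu=u_z^{m_\nu}\in B$. By \eqref{eq:chi},
\[
\|u_gw_\nu u_g^*-\lambda^{\rho(g)}w_\nu\|=|\chi(g)^{m_\nu}-\lambda^{\rho(g)}|\to0\quad\text{for all }g\in G.
\]
Taking $g\in N$ shows that $(w_\nu)$ asymptotically commutes with the generators of $B$, and hence with all of $B$. Taking $g=x$ shows that $\|\alpha(w_\nu)-\lambda w_\nu\|\to0$. Lemma \ref{lem:crossed} and (F2) now give $\ndp(A)\leq4d_{h-1}=d_h$.

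\medskip
This completes the induction. The last assertion follows because $C^*(G)$ is generated by a representation of $G$, and $d_h-1\leq10^{h-1}h!$ for every $h\geq0$.
\end{proof}

\subsection{Application to the Classification Program}
Theorem \ref{thm:main} applies directly to $C^*(\pi(G))$ for every irreducible representation $\pi$ of $G$. From finite nuclear dimension, Eckhardt and McKenney deduce that such an algebra has decomposition rank at most $3$, and that it is classified by its ordered K-theory provided that it satisfies the universal coefficient theorem. Eckhardt and Gillaspy \cite{EG} showed that this proviso always holds. Those deductions still use the deep theorems on simple C*-algebras. The theorems are now needed only to draw consequences from finite nuclear dimension, and no longer to establish it.

\section{Questions and Comments}

Our argument does not recover the further results of \cite{EGM} and \cite{EW}. It needs a central element of infinite order, which an infinite virtually nilpotent group may lack. It also gives no bound on decomposition rank: in Lemma \ref{lem:crossed} we have $\sum_{p,r}\Phi_{p,r}(1)=2$, so the combined return map is not contractive.

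\begin{question}
Is there an equally direct proof that $C^*(G)$ has finite decomposition rank when $G$ is finitely generated and nilpotent?
\end{question}

As a bound on nuclear dimension, $2\cdot4^{h-1}-1$ is smaller than the bound $2\cdot h!-1$ of \cite{EGM} once $h\geq7$. We have not tried to optimize it, and it is far from the value $\nd(C^*(\Z^h))=h$.

\begin{question}
Can explicit approximations of this kind give a bound that is linear in $h(G)$?
\end{question}

\end{document}
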